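\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\bd{\mathbf{d}}
\def\OO{\mathbb{O}}
\def\E{\mathbb{E}}
\def\V{\mathcal{V}}
\def\PI{\mathrm{PI}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{The mixing time of the connected switch Markov chain:\\
an approach through odd orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textbf{connected switch} Markov chain samples connected graphs with
prescribed degrees by rejecting every switch that would disconnect the graph.
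Its known analyses compare it with the unrestricted switch chain. Such a
comparison breaks down when there are many leaves, because connected
realizations can then be exponentially rare.

We remove this obstacle by routing a multicommodity flow through orientations
with odd out-degrees. In the configuration model we prove that the chain is
rapidly mixing for every degree sequence. For simple graphs with $m$ edges we
prove rapid mixing whenever $\sum_v d_v^2=O(m\sqrt{\log m})$, however many
leaves there are. This covers all bounded degree sequences and all power-law
sequences with exponent above $3$. Together with a recent theorem on the
unrestricted chain, the method also covers every degree sequence without
leaves. For simple graphs, sequences having both leaves and a larger second
moment remain open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A model of a communication network is usually required to be connected as well
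as to have prescribed degrees. The standard way of generating such a graph is to
start from one connected realization of the degree sequence, to propose random
switches, and to reject those that disconnect the graph. We call this the
\textbf{connected switch Markov chain}. In 1981 Taylor~\cite{Tay} proved that it
is irreducible. Gkantsidis, Mihail and Zegura~\cite{GMZ} (2003) used it to
generate Internet-like topologies, and Viger and Latapy~\cite{VL} (2005) made it
fast in practice. In both papers the evidence for convergence is experimental;
see also the survey~\cite[Section~6.6.2]{Gre} (Greenhill, 2021).

Without the connectivity requirement the theory is well developed. Kannan,
Tetali and Vempala~\cite{KTV} began the study of the mixing time in 1997.
Erd\H{o}s, Greenhill, Mezei, Mikl\'os, Solt\'esz and Soukup~\cite{EGMMSS} proved
rapid mixing on all $P$-stable classes. In 2026 the stability assumption was
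removed, for bipartite graphs by Fu, Qin and Wang~\cite{FQW} and for simple
graphs in a preprint of OpenAI~\cite{OAI}. The statement that would justify the
use of the connected chain is the following.

\begin{conjecture}\label{conj}
The connected switch Markov chain is rapidly mixing for every degree sequence
that has a connected realization.
\end{conjecture}

It does not follow from the results just mentioned. Suppose, for example, that
half of the $n$ vertices have degree $1$ and the others have degree $4$. A typical
realization then has linearly many isolated edges. The connected realizations
form an exponentially small set, about which a polynomial bound for the
unrestricted chain says nothing.

Our first result is the full analogue of the conjecture in the configuration
model, where loops and multiple edges are allowed. We write $m$ for the number of
edges; precise definitions are given in Section~\ref{sec:def}.

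\begin{theorem}[proved in Section~\ref{sec:appl}]\label{thm:pairings}
There is an absolute constant $c$ such that, for every degree sequence having a
connected pairing, the connected switch Markov chain on pairings has relaxation
time at most $m^c$.
\end{theorem}

For simple graphs we prove the conjecture in two regimes.

\begin{theorem}[proved in Section~\ref{sec:appl}]\label{thm:simple}
Let $\bd$ be a degree sequence with a connected simple realization. The connected
switch Markov chain on its simple realizations has relaxation time at most $m^c$
in each of the following cases:
\begin{enumerate}[label=\rm(\roman*)]
\item $\sum_v d_v^2\le C\,m\sqrt{\log m}$, where $c$ depends only on $C$;
\item $\min_v d_v\ge2$, where $c$ is an absolute constant.
\end{enumerate}
\end{theorem}

We do not prove Conjecture~\ref{conj} for sequences that satisfy neither
condition. Only part~(ii) uses~\cite{OAI}. The exponents are large and we have not
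tried to reduce them.

\medskip
\textbf{Comparison with previous results.}
The closest earlier work is that of Feder, Guetz, Mihail and Saberi~\cite{FGMS}
(2006) on the flip chain of Mahlmann and Schindelhauer~\cite{MS}, which performs
only switches along paths of length three. They proved rapid mixing on connected
regular graphs by comparison with the unrestricted chain, and gave conditions
under which the comparison extends to irregular sequences. Cooper, Dyer,
Greenhill and Handley~\cite{CDGH} (2019) improved the bound for regular graphs.
An argument that charges each realization to a nearby connected one, with
polynomial load, requires an inverse polynomial share of the realizations to be
connected. Theorem~\ref{thm:simple}(ii) carries this type of argument to all
sequences without leaves. Theorems~\ref{thm:pairings} and~\ref{thm:simple}(i) are
beyond its reach. To our knowledge they are the first general polynomial bounds
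for the chain in the regime where connectivity is exponentially unlikely.

\medskip
We follow the plan of~\cite{EGMMSS}. There, the symmetric difference of two
states $X$ and $Y$ is paired up at each vertex, and the resulting pieces are
exchanged one after the other. An intermediate state $Z$, the complementary object
$X+Y-Z$ and the pairing essentially determine $X$ and $Y$. The small defects that
arise on the way cost a polynomial factor by stability.

This plan cannot be applied to connected graphs directly, since a hybrid of two
connected graphs may have linearly many tree components. Our main observation is
that tree components are excluded by a \emph{local} condition which does not
distort the distribution. Orient the edges so that every vertex except a fixed
root has odd out-degree. Every connected graph with $n$ vertices and $m$ edges has
exactly $2^{m-n+1}$ such orientations, while a graph with a tree component avoiding
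the root has none. The parity condition is preserved by the exchanges, so we can
route the flow through oriented objects. The remaining defects are components
containing cycles, loops and multiple edges. We show that these cost only a
polynomial factor, and this estimate takes the place of $P$-stability.

\subsection{Some related approaches}
Pairing the symmetric difference at each vertex goes back to~\cite{KTV}. The count
of orientations with prescribed parities is standard. Its use here was suggested by
the work of Chapuy, F\'eray and Fusy~\cite{CFF} (2013), in which one-face maps are
obtained from trees by gluing odd numbers of vertices. Comparisons of chains on
different state spaces appear in~\cite{FGMS} and, in the language of extensions of
functions, in~\cite{Smi} (Smith, 2015). Merging components at a total cost of the
form $\sum_i(c\log m)^i/i!$ is the idea by which Dyer, Frieze and
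Jerrum~\cite{DFJ} (1998) compared $2$-factors with Hamilton cycles. Our operations
for removing loops and double edges are variants of the switchings of McKay and
Wormald~\cite{MW} (1990).

\subsection{Structure of the paper}
Section~\ref{sec:def} defines the chains and Section~\ref{sec:flow} states the form
of the flow method that we use. The flow on odd orientations is constructed in
Section~\ref{sec:odd}. In Section~\ref{sec:repair} we prove a general lemma on
repairing defects and apply it twice. This yields rapid mixing for moves of bounded
size, which are reduced to single switches in Section~\ref{sec:single}. The main
theorems are deduced in Section~\ref{sec:appl}.

\section{Definitions and preliminaries}\label{sec:def}

Throughout, $\bd=(d_1,\dots,d_n)$ is a sequence of positive integers with sum $2m$,
where $m\ge n-1$ and $m\ge2$. A \textbf{realization} is a simple graph on
$[n]=\{1,\dots,n\}$ with degree sequence $\bd$.

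Let $P=P_1\uplus\dots\uplus P_n$ be a set of \textbf{points}, with $|P_v|=d_v$. A
\textbf{pairing} is a perfect matching of $P$. Contracting every $P_v$ to a vertex
$v$ turns a pairing into a multigraph, and we apply graph terminology to pairings
in this way. Each realization arises from exactly $\prod_v d_v!$ pairings.

We treat the two models together. A \textbf{state} is a pairing in the first model
and a realization in the second, and it is identified with its set of edges. The
\textbf{ends} of an edge are points in the first model and vertices in the second.
A \textbf{switch} replaces two edges $pp',qq'$ by $pq,p'q'$ or by $pq',p'q$,
provided that the result is another state. We put
\[
\dist(X,Y)=|X\setminus Y| .
\]
This is a metric, and two distinct states are at distance at most $2$ exactly when
they differ by a switch. We then call them \textbf{adjacent}. A ball of radius $r$
has at most
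\begin{equation}\label{eq:ball}
\nu_r:=(2r)!\,m^r
\end{equation}
elements. The same bound holds for the oriented pairings introduced later.

The \textbf{connected switch Markov chain} lives on the connected states. With
probability $1/2$ it does nothing. Otherwise it chooses two edges and one of the two
replacements uniformly at random, and moves if the result is a connected state. The
chain is lazy and symmetric, and it moves to each adjacent connected state with
probability at least $1/(2m^2)$.

Let $c(X)$ be the number of components of $X$. For a subgraph $C$ we write $|C|$ for
its number of \emph{edges}. Every component has an edge, as the degrees are positive.
Two edges are \textbf{mergeable} if they lie in different components and at least one
of them is not a bridge. A switch on a mergeable pair is a \textbf{merge}; we use the
same word for the resulting state.

\begin{lemma}\label{lem:merge}\hfill
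\begin{enumerate}[label=\rm(\alph*)]
\item Both replacements on a mergeable pair are switches, and both unite the two
components.
\item A switch changes $c$ by at most one. If it decreases $c$, then it is a merge.
\item Every disconnected state has a cycle, and hence a mergeable pair.
\item For any two edges, one of the two replacements gives a multigraph with at most
$c(X)$ components.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The new edges join different components, so they are neither loops nor parallel to
other edges of a realization. Deleting the non-bridge leaves its component connected,
and each piece of the other component is attached to it.

(b) The two edges meet one or two components before the switch, and one or two after
it. Deleting bridges from two different components leaves four pieces, which two edges
cannot connect.

(c) A disconnected forest has fewer than $n-1$ edges.

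(d) This is clear if the edges $pp'$ and $qq'$ lie in different components. Suppose
that they lie in one component and that both replacements disconnect it. After deleting
the two edges, there is then no path from $\{p,q\}$ to $\{p',q'\}$ and none from
$\{p,q'\}$ to $\{p',q\}$. Hence there is none from $\{p,p'\}$ to $\{q,q'\}$, a
contradiction.
\end{proof}

\section{Multicommodity flows and Poincar\'e inequalities}\label{sec:flow}

We will pass through several state spaces, and it is convenient to record what a flow
proves in a form that does not refer to a particular chain. For a finite metric space
$A$ and $f:A\to\mathbb R$, let
\[
\V_A(f)=\min_{a\in\mathbb R}\sum_{X\in A}(f(X)-a)^2,\qquad
\osc_k f(X)=\max_{\substack{Y\in A\\ \dist(X,Y)\le k}}(f(X)-f(Y))^2 .
\]

\begin{definition}
The space $A$ \textbf{satisfies} $\PI(k,\rho)$ if
$\V_A(f)\le\rho\sum_{X\in A}\osc_kf(X)$ for every $f:A\to\mathbb R$.
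\end{definition}

Clearly $\PI(k,\rho)$ implies $\PI(k',\rho)$ for $k'\ge k$. For a lazy symmetric chain
on $A$ with transition matrix $Q$, the relaxation time $\tau_{\rm rel}$ is the least
constant such that
\begin{equation}\label{eq:rel}
\V_A(f)\le\frac{\tau_{\rm rel}}2\sum_{X,Y\in A}Q(X,Y)(f(X)-f(Y))^2
\qquad\text{for all }f .
\end{equation}
The mixing time satisfies $\tau_\varepsilon\le\tau_{\rm rel}\log(|A|/\varepsilon)$,
see~\cite{Sin} (Sinclair, 1992). Our state spaces have at most $(2m)!$ elements, so a
polynomial bound on $\tau_{\rm rel}$ gives rapid mixing. The next lemma is immediate
from~\eqref{eq:rel}.

\begin{lemma}\label{lem:rel}
If the connected states satisfy $\PI(2,\rho)$, then the connected switch Markov chain
has $\tau_{\rm rel}\le4m^2\rho$. Conversely, the state space of a lazy symmetric chain
that moves only by switches satisfies $\PI(2,\tau_{\rm rel}/2)$.
\end{lemma}

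We need Sinclair's multicommodity flow method only in the special case where all
vertices carry the same load.

\begin{lemma}\label{lem:flow}
Let $X,Y$ be independent uniform elements of $A$. Suppose that there is a random
sequence $X=Z_0,Z_1,\dots,Z_\ell=Y$ such that $\dist(Z_{t-1},Z_t)\le k$ and every $Z_t$
is uniform on $A$. Then $A$ satisfies $\PI(k,\ell^2/2)$.
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\frac{2\V_A(f)}{|A|}=\E(f(X)-f(Y))^2\le\ell\sum_{t=1}^{\ell}\E\osc_kf(Z_{t-1})
=\frac{\ell^2}{|A|}\sum_{Z\in A}\osc_kf(Z).\qedhere
\]
\end{proof}

\section{Multicommodity flow on odd orientations}\label{sec:odd}

\subsection{Odd orientations}
An \textbf{oriented pairing} is a pairing in which each edge has one point designated
as its \textbf{tail} and the other as its \textbf{head}. Oriented edges are called
\textbf{arcs}, and the distance of two oriented pairings is the number of arcs of the
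first that are not arcs of the second. An oriented pairing is \textbf{odd} if $P_v$
contains an odd number of tails for every $v\ne1$. Let $\OO$ be the set of odd oriented
pairings.

\begin{lemma}\label{lem:count}
A pairing $X$ has either $0$ or $2^{m-n+c(X)}$ odd orientations. If $X$ is connected,
it has $2^{m-n+1}$. If some component avoiding vertex $1$ is a tree, it has none.
\end{lemma}
\begin{proof}
Consider a component with $n_0$ vertices and $m_0$ edges, and a rooted spanning tree of
it. Orient the $m_0-n_0+1$ other edges arbitrarily. Working from the leaves towards the
root, there is a unique orientation of the tree that makes the out-degree of every
non-root vertex odd. In the component of vertex $1$ we take $1$ as the root, and obtain
$2^{m_0-n_0+1}$ orientations. In any other component the root must have odd out-degree
too. The out-degrees sum to $m_0$, so this happens if and only if
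$m_0\equiv n_0\pmod2$, which fails for a tree. Now multiply over the components.
\end{proof}

By Lemma~\ref{lem:merge} a connected pairing exists, so $\OO$ is not empty. Call
$T\subseteq P$ \textbf{admissible} if $|T|=m$ and $|T\cap P_v|$ is odd for all $v\ne1$.
An element of $\OO$ is an admissible set $T$ of tails together with a bijection
$T\to P\setminus T$. In a uniform element of $\OO$, therefore, the tail set is a uniform
admissible set and the bijection is uniform given $T$.

\subsection{Designing the paths}

\begin{theorem}\label{thm:odd}
For every $\bd$, the space $\OO$ satisfies $\PI(4,2m^2)$.
\end{theorem}
\begin{proof}
Let $X,Y\in\OO$ be independent and uniform, with tail sets $T,T'$. We construct a
sequence as in Lemma~\ref{lem:flow}, with $\ell=2m$.

\medskip
\textbf{(Step 1) Decomposing the symmetric difference.}
Let $\nabla=T\triangle T'$. The set $\nabla\cap P_v$ has even size for $v\ne1$, and also
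for $v=1$ because $|\nabla|$ is even. Split each $\nabla\cap P_v$ into \textbf{couples},
by a rule depending only on $\nabla$. Call a couple \textbf{full}, \textbf{mixed} or
\textbf{empty} if it has two, one or no points in $T$. Since $|T|=|T'|$, there are equally
many full and empty couples, say $q$ of each. Match the full couples with the empty ones
uniformly at random. A \textbf{block} is a mixed couple or the union of two matched couples.

The blocks form a partition $\mathcal B$ of $\nabla$ into at most $m$ parts, and exactly
half of the points of each block lie in $T$. Order the blocks by their smallest points, in
a fixed order of $P$. For $0\le t\le m$ let $\nabla_t$ be the union of the first $t$ blocks
(of all blocks, if there are fewer), and put
\[
T_t=T\triangle\nabla_t,\qquad T'_t=T'\triangle\nabla_t .
\]
Both sets are admissible, and $T_m=T'$. In terms of indicator vectors, $T'_t$ is the
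complementary object $T+T'-T_t$.

The map $(T,T',\mathcal B)\mapsto(T_t,T'_t,\mathcal B)$ preserves $\nabla$ and the couples.
On a block contained in $\nabla_t$, it keeps a mixed couple mixed and interchanges a full
couple with its empty partner. It is thus an involution on the set of possible triples, and
it preserves $q$. A triple has probability proportional to $1/q!$, so the involution
preserves the distribution. Consequently $T_t$ is a uniform admissible set.

\medskip
\textbf{(Step 2) Exchanging the blocks.}
For $1\le t\le m$ let $\sigma_t$ be a permutation of $P$ that interchanges the two halves of
the $t$th block and fixes all other points. We choose it as a function of
$(T,T',\mathcal B)$, and take the identity if there is no $t$th block. Put $Z_0=X$, and
obtain $Z_t$ by applying $\sigma_t$ to the arcs of $Z_{t-1}$. At most four arcs change, and
$Z_t$ has tail set $T_t$. Conditionally on $(T,T',\mathcal B)$, the bijection of $Z_t$ is
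uniform and independent of that of $Y$. By Step~1, $Z_t$ is uniform on $\OO$.

\medskip
\textbf{(Step 3) Correcting the heads.}
Now $Z_m$ and $Y$ have the same tails $p_1<\dots<p_m$. Obtain $Z_{m+i}$ from $Z_{m+i-1}$ by
exchanging the heads of two arcs, if necessary, so that $p_i$ has the same head as in $Y$.
This does not disturb $p_1,\dots,p_{i-1}$, so $Z_{2m}=Y$. Given $T'$, the distribution of
$(Z_m,Y)$ is invariant under applying one permutation of the heads to both members, and our
construction commutes with such permutations. Hence the bijection of $Z_{m+i}$ is uniform
given $T'$, and $Z_{m+i}$ is uniform on $\OO$.
\end{proof}

\section{Repairing defects}\label{sec:repair}

\subsection{The extension lemma}
Let $\Omega$ be a finite metric space whose balls obey~\eqref{eq:ball}. Let
$s:\Omega\to\{0,1,2,\dots\}$ measure the \textbf{defect}, and let $A=s^{-1}(0)$. We want to
extend a function from $A$ to $\Omega$ by repairing the defects at random. The number of
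repairs is unbounded, and each one will cost a constant factor. This is affordable because
the load of the repairs decreases with the defect.

\begin{definition}\label{def:scheme}
A function $w:\Omega\times\Omega\to[0,\infty)$ is a \textbf{repair scheme} with parameters
$(k,K,b,\Lambda)$, where $k,K,b$ are positive integers, if the following hold.
\begin{enumerate}[label=(R\arabic*),leftmargin=3.5em]
\item If $w(X,Y)>0$, then $s(Y)<s(X)$ and $\dist(X,Y)\le k/2$.
\item If $\dist(X,X')\le k$, then $|s(X)-s(X')|\le K$. If $s(X)\le K$, then $X$ is within
distance $b$ of $A$.
\item If $\dist(X,X')\le k$ and $s(X),s(X')>K$, then there is a random pair $(Y,Y')$ with
$\dist(Y,Y')\le k$ such that $\Pr(Y=Z)\le w(X,Z)$ and $\Pr(Y'=Z)\le w(X',Z)$ for all $Z$.
\item For every $Y$ we have
$\displaystyle\sum_X2^{s(X)-s(Y)}w(X,Y)\le\frac{\Lambda}{s(Y)+1}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:ext}
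Suppose that a repair scheme exists. Put $r=Kk+b$ and $k'=2r+k$. Then every
$f:A\to\mathbb R$ has an extension $\hat f:\Omega\to\mathbb R$ with
\[
\sum_{X\in\Omega}2^{s(X)}\osc_k\hat f(X)\le
2^{3K+1}\nu_k\nu_r\,e^{9\Lambda}\sum_{Z\in A}\osc_{k'}f(Z).
\]
\end{lemma}
\begin{proof}
If $s(X)\le K$, let $\hat f(X)$ be the value of $f$ at a nearest point of $A$. If $s(X)>K$,
let $W_X$ be the random element $Y$ given by (R3) for $X'=X$, and define recursively
$\hat f(X)=\E\hat f(W_X)$. When $s(X)\le2K$, conditions (R1) and (R2) show that $\hat f(X)$
is an average of values of $f$ at points within distance $r$ of $X$. For such $X$ put
\[
B(X)=\sum_{Z\in A:\ \dist(X,Z)\le r}\osc_{k'}f(Z),
\]
and put $B(X)=0$ for all other $X$. Define $U$ recursively by
\[
U(X)=B(X)+9\sum_Yw(X,Y)U(Y).
\]
We claim that
\begin{equation}\label{eq:lip}
(\hat f(X)-\hat f(X'))^2\le U(X)+U(X')\qquad\text{whenever }\dist(X,X')\le k .
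\end{equation}
We use induction on $\max(s(X),s(X'))$. If one of the two defects is at most $K$, then both
are at most $2K$, and the left side is at most $B(X)$. Otherwise take $(Y,Y')$ from (R3), and
write $W=W_X$ and $W'=W_{X'}$. Then
\[
\hat f(X)-\hat f(X')=\E\Big[\big(\hat f(W)-\hat f(Y)\big)+\big(\hat f(Y)-\hat f(Y')\big)
+\big(\hat f(Y')-\hat f(W')\big)\Big].
\]
By (R1) and (R3), each of the three pairs is at distance at most $k$ and has a smaller
maximum defect. The Cauchy--Schwarz inequality and the induction hypothesis bound the square
of this expression by
\[
3\,\E\big[U(W)+2U(Y)+2U(Y')+U(W')\big]\le
9\sum_Zw(X,Z)U(Z)+9\sum_Zw(X',Z)U(Z).
\]
This proves~\eqref{eq:lip}. Together with (R2), it gives
\[
\sum_X2^{s(X)}\osc_k\hat f(X)\le2^{K+1}\nu_k\sum_X2^{s(X)}U(X).
\]
Expanding the recursion for $U$, we get
\[
\sum_X2^{s(X)}U(X)=\sum_{i\ge0}9^i\sum_{X_0,\dots,X_i}2^{s(X_0)}B(X_0)
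\prod_{t=0}^{i-1}2^{s(X_{t+1})-s(X_t)}w(X_{t+1},X_t).
\]
In a non-zero term we have $s(X_0)\le2K$ and $s(X_t)\ge t$. Sum over
$X_i,X_{i-1},\dots,X_1$ in this order, using (R4). The result is at most
\[
\sum_{i\ge0}\frac{(9\Lambda)^i}{i!}\,2^{2K}\sum_{X_0}B(X_0)\le
2^{2K}e^{9\Lambda}\nu_r\sum_{Z\in A}\osc_{k'}f(Z).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:transfer}
In the setting of Lemma~\ref{lem:ext}, let $\Sigma$ satisfy $\PI(k,\rho)$ and let
$\phi:\Sigma\to\Omega$ be a map that does not increase distances. Suppose that, for some
$\mu>0$, every $X\in\Omega$ has at most $\mu2^{s(X)}$ preimages, and every $X\in A$ has
exactly $\mu$. Then $A$ satisfies $\PI(k',\,2^{3K+1}\nu_k\nu_re^{9\Lambda}\rho)$.
\end{corollary}
\begin{proof}
We have
\[
\mu\V_A(f)\le\V_\Sigma(\hat f\circ\phi)\le\rho\sum_{S\in\Sigma}\osc_k\hat f(\phi(S))
\le\rho\mu\sum_{X\in\Omega}2^{s(X)}\osc_k\hat f(X).\qedhere
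\]
\end{proof}

Thus the loss is polynomial in $m$ whenever $k,K,b$ are constants and $\Lambda=O(\log m)$.

\subsection{Loops and multiple edges}
Let $M=\sum_vd_v^2$. The repairs of this subsection only exchange heads of arcs. They do not
change the tail set, so they stay inside $\OO$.

\begin{lemma}\label{lem:conflict}
Suppose that $3M^{3/4}+8\le m/2$. For $X\in\OO$, let $s(X)$ be the least number of arcs whose
deletion leaves no loops and no multiple edges, directions being ignored. Then $\OO$ has a
repair scheme with parameters $(8,16,64,160M^2/m^2)$.
\end{lemma}
\begin{proof}
A \textbf{site} is a loop, or an ordered pair of distinct arcs joining the same two distinct
vertices. A set of arcs with defect $s$ has at least $s$ sites. Deleting an arc lowers the
defect by $0$ or $1$. Write $N[u]$ for the closed neighbourhood of $u$. There are two kinds of
\textbf{repair}.
\begin{itemize}
\item For a loop $e$ at $u$, take an arc $g$ with no end in $N[u]$, and exchange the heads of
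$e$ and $g$. This repair has weight $4/(s(X)m)$.
\item For a site $(e_1,e_2)$ joining $u$ and $v$, take arcs $g_1,g_2$ with no common vertex and
with no end in $N[u]\cup N[v]$. Exchange the heads of $e_i$ and $g_i$ for $i=1,2$. This repair
has weight $8/(s(X)m^2)$.
\end{itemize}
The new arcs create no defect, with one exception: if $g$ is a loop in the first kind of repair,
then two loops are replaced by one double edge. So a repair changes at most four arcs and lowers
$s$ by at least one and at most four. Let $w(X,Y)$ be the total weight of the repairs leading
from $X$ to $Y$. Then (R1) holds.

Let $\dist(X,X')\le8$, and fix a site of $X\cap X'$. We choose $g$, or $g_1$ and then $g_2$,
among the arcs of $X\cap X'$, so that the repair is allowed in both $X$ and $X'$. Each choice has
to avoid a set $S$ of at most $4\max_vd_v+4\le8\sqrt M$ vertices. The number of arcs of $X$
meeting $S$ is at most
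\[
\sum_{v\in S}d_v\le\sqrt{|S|M}\le3M^{3/4}.
\]
Hence there are at least $m/2$ possibilities for each choice. Taking $X'=X$, we see that a repair
exists whenever $s(X)>0$. This gives the second part of (R2), and the first part is clear.

If $s(X),s(X')>16$, then $X\cap X'$ has at least $\frac12\max(s(X),s(X'))$ sites. Choose one
uniformly, make the remaining choices uniformly, and apply the same repair to $X$ and $X'$. Their
distance does not increase, and the probability of a repair is at most its weight in either of
them. This proves (R3).

Finally, a repair leading to $Y$ is determined by $Y$ and the points of its site, since the arcs of
$Y$ at these points reveal which heads were exchanged. There are at most $M$ possibilities for the
two points of a loop, and at most $M^2$ for the four points of $(e_1,e_2)$. As $M\ge2m$,
\[
\sum_X2^{s(X)-s(Y)}w(X,Y)\le\frac{16}{s(Y)+1}\Big(\frac{4M}m+\frac{8M^2}{m^2}\Big)
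\le\frac{160M^2/m^2}{s(Y)+1}.\qedhere
\]
\end{proof}

\subsection{Components}
The next lemma holds in both models and needs no assumption on the degrees.

\begin{lemma}\label{lem:components}
Let $\Omega$ be the set of states with at most one tree component, and let $s(X)=c(X)-1$. For every
$k\ge4$, the space $\Omega$ has a repair scheme with parameters $(k,K,2K,128(1+\log m))$, where
$K=25k+16$.
\end{lemma}
\begin{proof}
A merge can produce a tree component only if one of the two merged components was a tree. So merges
do not leave $\Omega$.

A \textbf{repair} of $X$ consists of a non-bridge $e$ in a component $C$, an edge $g$ in another
component $C'$ with $|C'|\ge|C|$, and one of the two merges on $\{e,g\}$. Its weight is
\[
\frac{16}{s(X)\,a(C)\,m},
\]
where $a(C)$ is the number of non-bridges of $C$. Let $w(X,Y)$ be the total weight of the repairs
leading from $X$ to $Y$. Condition (R1) is clear.

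Let $\dist(X,X')\le k$. A component of $X$ all of whose edges belong to $X'$ is also a component of
$X'$, because the degrees agree. Call such a component \textbf{shared}. Each of $X,X'$ has at most $k$
other components, so $|s(X)-s(X')|\le k$. Together with Lemma~\ref{lem:merge}(c), this gives (R2).

\medskip
\textbf{Proof of (R3).}
Suppose that $s(X),s(X')>K$, and let $u$ be the number of shared components that contain a cycle. Then
$u\ge\max(s(X),s(X'))-k$. In particular $u\ge24k+16$ and $u\ge\frac12\max(s(X),s(X'))$. Sort these
components by their number of edges. Choose $C$ uniformly among the first $\lceil u/4\rceil$ of them, and
choose a non-bridge $e$ of $C$ uniformly. The components from $C$ onwards show that $m\ge3u|C|/4$.

Call an edge of $X$ \textbf{unsuitable} if it is not in $X'$, if it lies in $C$, or if its component in
$X$ or in $X'$ has fewer edges than $C$. The components involved here are at most $\lceil u/4\rceil$ shared
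ones with cycles, at most one shared tree, and at most $2k$ that are not shared. The number of unsuitable
edges is therefore at most
\[
(\lceil u/4\rceil+1+2k)|C|+k\le(u/4+3k+2)|C|\le3u|C|/8\le m/2 .
\]
Choose $g$ uniformly among the other edges of $X$, and perform the same merge on $\{e,g\}$ in $X$ and $X'$.
The distance does not increase. Each repair has probability at most
$\frac4u\cdot\frac1{a(C)}\cdot\frac2m$, which is at most its weight in either state.

\medskip
\textbf{Proof of (R4).}
Fix $Y$, and consider a repair leading to it. The graph $C-e$ is a connected subgraph of $Y$, joined to the
rest of $Y$ by precisely the two new edges. If $g$ is a bridge, then $C'-g$ has two pieces; let $h'$ be the
new edge leading to a piece $T$ with the larger number of edges, and let $h$ be the other new edge. If $g$
is not a bridge, name the new edges $h,h'$ arbitrarily. Let $x$ be the end of $h$ in $C$. Then $h'$ is a
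bridge of $Y-h$, and the repair and $X$ are determined by $(h,x,h')$.

There are $2m$ choices of $(h,x)$. Fix one, and call $h'$ a \textbf{candidate} if $(h,x,h')$ comes from a
repair. We claim that all candidates lie on at most two paths of $Y-h$ starting at $x$. Observe that $h$ is
a bridge of $Y$ if and only if $g$ was a bridge.

If $h$ is not a bridge of $Y$, every candidate separates the two ends of $h$ in $Y-h$. So all candidates lie
on any one path between these ends.

If $h$ is a bridge of $Y$, let $D$ be the component of $x$ in $Y-h$. The \textbf{branch} of a bridge of $D$
consists of that bridge and the edges it separates from $x$. The branch of a candidate has $|T|+1$ edges, while
\[
|D|=|C|+|T|\le|C'|+|T|\le3|T|+1 .
\]
So it contains more than a third of the edges of $D$. Any two branches are nested or disjoint. Hence at most two
candidates have branches that are minimal among those of the candidates. Paths from $x$ through these contain
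all candidates, and the claim follows.

Let $h'$ be the $i$th candidate along one of the paths. The part of the path before $h'$ lies in $C-e$, has at
least $i-1$ edges, and joins the ends of $e$. Thus $C$ has a cycle of length at least $i$, and $a(C)\ge i$. Since
$s(X)=s(Y)+1$ for every repair,
\[
\sum_X2^{s(X)-s(Y)}w(X,Y)\le\frac{2\cdot16}{(s(Y)+1)m}\cdot2m\cdot2\sum_{i=1}^m\frac1i
\le\frac{128(1+\log m)}{s(Y)+1}.\qedhere
\]
\end{proof}

\section{From bounded moves to single switches}\label{sec:single}

The results so far involve moves that change a bounded number of edges. To replace them by switches we need a
local version of Taylor's theorem. In this section a \textbf{walk} is a sequence of states in which consecutive
members are equal or adjacent. Everything applies to both models.

\begin{lemma}\label{lem:twomerges}
There is an absolute constant $L$ such that any two merges of a state $X$ are joined by a walk of length at most
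$L$ through states with fewer than $c(X)$ components.
\end{lemma}
\begin{proof}
Call two mergeable pairs \textbf{linked} if their merges are joined by such a walk of bounded length. The two
merges on one pair are adjacent, so it does not matter which we use. We first show that distinct mergeable pairs
$\{z,g\}$ and $\{z,h\}$ are linked if
\begin{itemize}
\item[$(\alpha)$] $z$ is not a bridge, or
\item[$(\beta)$] $g$ and $h$ are non-bridges in the same component.
\end{itemize}
Write $z=ab$, $g=pp'$ and $h=qq'$. Consider
\begin{align*}
X_g&=X-z-g+ap+bp',\\
W&=X-z-g-h+ap+bq'+qp',\\
X_h&=X-z-h+aq+bq'.
\end{align*}
Consecutive members of this list differ in at most two edges. We name the ends of $h$ so that $c(W)<c(X)$.

In case $(\alpha)$, Lemma~\ref{lem:merge}(d) lets us assume that $X-g-h+pq'+qp'$ has at most $c(X)$ components.
The multigraph $W$ is obtained from it by a merge on $\{z,pq'\}$.

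In case $(\beta)$, let $C$ be the component of $g$ and $h$. Either $C-g-h$ is connected, or it has two pieces which
are joined by $h$. In the latter case let $q$ be the end of $h$ in the piece not containing $p'$. Then $C-g-h+qp'$ is
connected, and in $W$ each piece of the component of $z$ is attached to it.

For pairings this proves the assertion. For realizations it does so whenever $W$ is simple, that is, whenever $q$ and
$p'$ are distinct and non-adjacent in $X$. Two situations remain.

First, $g$ and $h$ may have a common vertex. Naming it $p'=q'$, we see that $X_g$ and $X_h$ are adjacent.

Second, $g$ and $h$ may be disjoint but joined by an edge $j$. If $\{z,j\}$ is mergeable, we apply the previous
paragraph to $g,j$ and then to $j,h$. If this is impossible for every joining edge, we are in case $(\beta)$ and all
joining edges are bridges. Then there is only one joining edge, since two would lie on a cycle. It separates the
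non-bridges $g$ and $h$, so $C-g-h$ is connected. We may therefore name the ends freely, and we take $q$ and $p'$
non-adjacent.

Now let $\{e,g\}$ and $\{e',g'\}$ be any mergeable pairs, with $e$ and $e'$ non-bridges. If $e$ and $e'$ lie in different
components, both pairs are linked to $\{e,e'\}$ by $(\alpha)$. Otherwise $\{e,g\}$ is linked to $\{e',g\}$ by $(\beta)$, and
this is linked to $\{e',g'\}$ by $(\alpha)$.
\end{proof}

\begin{lemma}\label{lem:adjacent}
If $X$ and $X'$ are adjacent and $c(X)=c(X')\ge2$, then some merge of $X$ is equal or adjacent to some merge of $X'$.
\end{lemma}
\begin{proof}
Call the two edges of $X\setminus X'$ \textbf{old} and the two edges of $X'\setminus X$ \textbf{new}. It suffices to find
a common edge $z=ab$ that is mergeable with an old edge in $X$ and with a new edge in $X'$. Indeed, we can then name the
ends so that this old edge is $pp'$, this new edge is $pq$, and the other two edges are $qq'$ and $p'q'$. The merges
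$X-z-pp'+ap+bp'$ and $X'-z-pq+ap+bq$ differ in at most two edges.

Both old edges are bridges of $X$ if and only if $c(X\cap X')=c(X)+2$. The same holds for the new edges in $X'$. Also,
since $c(X)=c(X')$, the old edges lie in one component of $X$ if and only if the new edges lie in one component of $X'$,
and in that case the two components have the same vertex set.

Suppose that some old edge is not a bridge, so that some new edge is not a bridge either. As our switch is not a merge,
the old edges lie in one component. Any edge $z$ of another component will do.

Suppose next that all four edges are bridges. By Lemma~\ref{lem:merge}(c), $X$ has a cycle, and this cycle lies in
$X\cap X'$. An edge $z$ of the cycle will do, unless its component contains both old edges. In that case take an edge $y$
of another component. The pair $\{z,y\}$ is mergeable in both states, and performing the same merge in both gives adjacent
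states.
\end{proof}

\begin{theorem}\label{thm:single}
For every $k$ there is a constant $\ell=\ell(k)$ such that any two connected states at distance at most $k$ are joined by a
walk of length at most $\ell$ through connected states. Consequently, if the connected states satisfy $\PI(k,\rho)$, then
they satisfy $\PI(2,\ell^2\nu_{2\ell}\rho)$.
\end{theorem}
\begin{proof}
Two states at distance at most $k$ are joined by a walk of length at most $k$, if connectivity is ignored. For pairings we
simply insert the missing edges one by one. For simple graphs this is a known result, see~\cite{Wil} (Will, 1999)
or~\cite[Section~2]{EGMMSS}. If the ends of the walk are connected, each of its states has at most $k+1$ components.

Consider a walk between connected states on which the largest number of components is $c\ge2$. Replace every state with $c$
components by one of its merges. A neighbour of such a state on the walk either is itself a merge of it, by
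Lemma~\ref{lem:merge}(b), or has $c$ components too. By Lemmas~\ref{lem:twomerges} and~\ref{lem:adjacent}, consecutive members
of the new sequence are joined by walks of length at most $2L+1$ through states with fewer than $c$ components. Repeating this
at most $k$ times proves the first statement, with $\ell=k(2L+1)^k$.

It follows that, on the connected states,
\[
\osc_kf(X)\le\ell^2\sum_{Z:\ \dist(X,Z)\le2\ell}\osc_2f(Z).
\]
Summing over $X$ proves the second statement.
\end{proof}

\section{Applications of the method}\label{sec:appl}

By Theorem~\ref{thm:single} the connected switch Markov chain is irreducible in both models, so we may assume that $m$ exceeds
any fixed constant. By Theorem~\ref{thm:single} and Lemma~\ref{lem:rel}, it is enough to show that the connected states satisfy
$\PI(k,m^{O(1)})$ for some constant $k$. In each case we obtain this from Corollary~\ref{cor:transfer}, applied to the space
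$\Omega$ and the repair scheme of Lemma~\ref{lem:components}. It remains to supply $\Sigma$, $\phi$ and $\mu$.

\subsection{Pairings}
\begin{proof}[Proof of Theorem~\ref{thm:pairings}]
Take $\Sigma=\OO$, which satisfies $\PI(4,2m^2)$ by Theorem~\ref{thm:odd}. Let $\phi$ forget the orientation; this does not
increase distances. By Lemma~\ref{lem:count}, $\phi$ maps into $\Omega$, and the hypotheses on preimages hold with
$\mu=2^{m-n+1}$.
\end{proof}

\subsection{Simple graphs with a moderate second moment}
\begin{proof}[Proof of Theorem~\ref{thm:simple}(i)]
For $m$ large in terms of $C$, Lemma~\ref{lem:conflict} gives a repair scheme on $\OO$ with $\Lambda\le160C^2\log m$. Let $\Sigma$
be the set of elements of $\OO$ without loops and multiple edges. Apply Theorem~\ref{thm:odd} and Corollary~\ref{cor:transfer} to
this scheme, with the identity map of $\OO$. We find that $\Sigma$ satisfies $\PI(k,m^{c'})$, where $k\ge4$ is an absolute constant
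and $c'$ depends only on $C$.

Let $\phi$ send an element of $\Sigma$ to its underlying realization. This does not increase distances. By Lemma~\ref{lem:count},
$\phi$ maps into $\Omega$, and the hypotheses on preimages hold with $\mu=2^{m-n+1}\prod_vd_v!$.
\end{proof}

Following Gao and Wormald~\cite{GW} (2016), a sequence is \textbf{power-law distribution-bounded} with exponent $\gamma$ if the
number of vertices of degree at least $i$ is $O(ni^{1-\gamma})$ for all $i\ge1$.

\begin{corollary}\label{cor:power}
The connected switch Markov chain on simple graphs is rapidly mixing on every class of sequences with bounded degrees, and on
power-law distribution-bounded sequences with exponent $\gamma>3$.
\end{corollary}
\begin{proof}
In both cases $\sum_vd_v^2=\sum_{i\ge1}(2i-1)\,|\{v:d_v\ge i\}|=O(n)=O(m)$.
\end{proof}

\subsection{Simple graphs without leaves}
Here we use the following result.

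\begin{theorem}[\cite{OAI}, OpenAI, 2026]\label{thm:oai}
For every graphic degree sequence on $n$ vertices, the lazy switch chain on all realizations, with proposals made uniformly on four
vertices, has total variation mixing time at most $2n^8$ at distance $1/4$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:simple}(ii)]
No realization has a tree component, so $\Omega$ is the set of all realizations. The standard inequality
$\tau_{1/4}\ge(\tau_{\rm rel}-1)\log2$, see~\cite[Theorem~12.5]{LP}, shows that the chain of Theorem~\ref{thm:oai} has relaxation
time at most $4n^8$. By Lemma~\ref{lem:rel}, $\Omega$ satisfies $\PI(2,2n^8)$ and hence $\PI(4,2n^8)$. Moreover $n\le m$. Take
$\Sigma=\Omega$, the identity map and $\mu=1$.
\end{proof}

For $P$-stable classes without leaves, the main theorem of~\cite{EGMMSS} can be used in place of Theorem~\ref{thm:oai}.

\section{Summary}\label{sec:summary}

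Table~\ref{table} shows what is now known about the connected switch Markov chain.

\begin{table}[ht]
\centering
\renewcommand*{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
model & degree sequences & rapid mixing\\ \hline\hline
simple graphs & regular; further conditions in~\cite{FGMS} & \cite{FGMS,CDGH}\\ \hline
pairings & \textbf{all} & Theorem~\ref{thm:pairings}\\ \hline
simple graphs & $\sum_vd_v^2=O(m\sqrt{\log m})$, any number of leaves & Theorem~\ref{thm:simple}(i)\\ \hline
simple graphs & all sequences without leaves & Theorem~\ref{thm:simple}(ii)\\ \hline
simple graphs & leaves and a larger second moment & open in general\\ \hline
\end{tabular}
\caption{Classes of degree sequences for the connected switch Markov chain.}\label{table}
\end{table}

In our proof, connectivity imposes no restriction on the degrees. The second moment condition enters only in
Lemma~\ref{lem:conflict}, where loops and multiple edges are removed. Conjecture~\ref{conj} would therefore follow if the simple
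elements of $\OO$ satisfied $\PI(k,m^{O(1)})$ for an absolute constant $k$ and all degree sequences. The most interesting case left
is that of power-law sequences with leaves and with exponent between $2$ and $3$.

\end{document}
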